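\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hs}{{*}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bE}{\bm{\mathcal{E}}}
\newcommand{\bB}{\bm{\mathcal{B}}}

\begin{document}

\title{Duality as chirality in a covariant action for the
electromagnetic field without auxiliary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We promote the chiral angle of the fermion-like formulation of
electrodynamics to a field. For the Maxwell theory, and for every nonlinear
theory that admits duality rotations, this gives an action that is manifestly
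covariant and manifestly duality invariant. It contains two potentials and one
scalar, and in the Maxwell case it is a polynomial. The scalar is the phase of
a mass term and can be eliminated algebraically, which leaves a covariant
duality-symmetric action with no auxiliary field. We show that the redundant
variables decouple, carry no energy-momentum and have no local observables.
\end{abstract}

\maketitle

\section{Introduction}

Electric-magnetic duality relates weak and strong coupling in gauge theory
\cite{MO}, and its $SL(2,R)$ extension is a symmetry of the low energy
equations of string theory \cite{SS}. Its simplest instance is the rotation of
the electric into the magnetic field. This rotation preserves the equations of
Maxwell, of Born and Infeld, and of a large family of other nonlinear theories
\cite{GZ,GR,BLST}, but it does not preserve their usual Lagrangians. An old
problem is to find an action in which duality and Lorentz invariance are both
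manifest, with as little additional structure as possible.

Deser and Teitelboim \cite{DT} implemented duality in the Maxwell action by a
transformation that is nonlocal in space. Schwarz and Sen (SS) \cite{SS} made
it local by using two potentials, as Zwanziger had done earlier \cite{Zw}, and
their action has a nonlinear extension \cite{DGHT}. These actions single out a
direction in spacetime. Covariance can be restored with infinitely many fields
\cite{MWY}. A covariant proposal with finitely many fields \cite{KP} turned
out to have extra propagating modes \cite{PSTc}, so the spectrum of any such
action needs to be checked.

Three successful constructions with finitely many fields are in current use.
Pasti, Sorokin and Tonin (PST) \cite{PST} add one pure-gauge scalar to the two
potentials. Their action divides by the square of its gradient, and is
undefined where that gradient is null or zero. Mkrtchyan \cite{Mk} obtained a
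polynomial action at the price of four vector fields and a scalar. Avetisyan,
Evnin and Mkrtchyan \cite{AEM} extended it to nonlinear theories, whose
Lagrangians are converted to this form by solving nonlinear algebraic
equations. Sen's action \cite{Sen} is quadratic for free fields, but it
propagates a second, decoupled field with the wrong sign of the energy; see
\cite{Hull,BCH} for recent developments. All three contain auxiliary fields.

Another line of work starts from Majorana's Dirac-like equation for the photon
\cite{MRB}. Abreu and Hott \cite{AH} gave an action for this equation. They
observed that duality is its chiral symmetry and that the Maxwell Lagrangian
is the mass term that breaks it. Their action treats the conjugate wave
function as an independent field, does not yield the Gauss laws, and is not a
Lorentz scalar; they consider the Poincar\'e algebra on shell. Related results
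are Sudbery's vector-valued Lagrangian \cite{Su} and the chiral description of
duality in curved spacetime \cite{ADN}.

In this work we restore the chiral symmetry of that mass term by making its
phase a field. The resulting action is generally covariant and manifestly
duality invariant. It has the field content of PST and no denominator. For the
Maxwell theory it is a polynomial in two vector fields and a scalar, and for a
nonlinear theory it contains the original Lagrangian unchanged. The phase
enters without derivatives, and eliminating it gives, in the Maxwell case,
\begin{align}
L_0={}&-\tfrac18F^I_{\mu\nu}F^{I\mu\nu}\nonumber\\
&-\tfrac18\sqrt{(W_{\mu\nu}W^{\mu\nu})^2+(W_{\mu\nu}\hs W^{\mu\nu})^2}\,,
\label{L0}
\end{align}
where $F^I=dA^I$, $I=1,2$, and $W=F^2-\hs F^1$. To our knowledge this is the
first manifestly covariant, duality-symmetric action for a single photon that
contains nothing but the two potentials.

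Several ingredients are borrowed. Compensating a mass term by a chiral phase
is the idea of the sigma model \cite{GL}. The splitting into a physical and a
decoupled sector follows Sen \cite{Sen}, although our second sector does not
propagate. Our two additional gauge symmetries are modeled on those of PST and
of Siegel \cite{Si}. The square root in (\ref{L0}) and its description by an
angle are familiar from ModMax theory \cite{BLST,AEM,LMSS}, where they
represent a physical interaction.

Section II recalls the fermion-like formulation and the conditions for
nonlinear duality. In Sec.~III we present the action, separate its equations
into two sectors, study its gauge symmetries and eliminate the phase. Section
IV treats the Poincar\'e generators and the Hamiltonian, and Sec.~V contains
the conclusions.

\section{Fermion-like formulation}

Let $(s^i)_{jk}=-i\epsilon_{ijk}$, so that
$\mathbf{s}\cdot\nabla=i\,\mathrm{curl}$, and define
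\begin{align}
\Psi&=\begin{pmatrix}\E\\ i\B\end{pmatrix},&
\Gamma_0&=\begin{pmatrix}\mathbb{I}&0\\0&-\mathbb{I}\end{pmatrix},\nonumber\\
\vec\Gamma&=\begin{pmatrix}0&\mathbf{s}\\-\mathbf{s}&0\end{pmatrix},&
\Gamma_5&=\begin{pmatrix}0&\mathbb{I}\\ \mathbb{I}&0\end{pmatrix}.
\end{align}
The source-free Maxwell equations are
\begin{equation}
(\Gamma_0\partial_t+\vec\Gamma\cdot\nabla)\Psi=0,\qquad
\nabla\cdot\E=\nabla\cdot\B=0. \label{maj}
\end{equation}
The chiral rotation $e^{i\theta\Gamma_5}$ multiplies $\E+i\B$ by
$e^{i\theta}$, so it is the duality rotation \cite{AH}. With
$\overline\Psi=\Psi^\dagger\Gamma_0$, a mass term with a chiral phase is
\begin{equation}
\overline\Psi e^{2i\chi\Gamma_5}\Psi=\re\big[e^{2i\chi}(\E+i\B)^2\big].
\label{bil}
\end{equation}
At $\chi=0$ this is twice the Maxwell Lagrangian.

To keep covariance manifest we use forms. Spacetime is any oriented
four-manifold with a metric of signature $(-+++)$. In a local inertial frame
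we take $\vol=dx^1\wedge dx^2\wedge dx^3\wedge dt$ and write $F=(\E,\B)$ for
the two-form $E_i\,dx^i\wedge dt+\frac12\epsilon_{ijk}B_i\,dx^j\wedge dx^k$.
We denote its spinor by $\Psi[F]$. Then
\begin{gather}
F\wedge F'=(\E\cdot\B'+\B\cdot\E')\,\vol,\qquad \hs F=(\B,-\E),\nonumber\\
\Psi[\hs F]=-i\Gamma_5\Psi[F],\qquad
F\wedge\hs F=-\overline\Psi\Psi\,\vol. \label{dict}
\end{gather}
We call $F$ \emph{electric} if it is nonzero and $\B=0$ in some frame.
Equivalently, $F\wedge F=0$ and $\overline\Psi\Psi>0$.

A nonlinear theory is given by a smooth Lorentz scalar $L(F)$, defined on an
open set of \emph{admissible} two-forms. Define $G(F)$ by
\begin{equation}
\delta L\,\vol=-\delta F\wedge G(F). \label{G}
\end{equation}
Thus $G=(\mathbf{H},-\D)$, with $\D=\partial L/\partial\E$ and
$\mathbf{H}=-\partial L/\partial\B$. Let $\cC$ be the set of complex two-forms
$F+iG(F)$. The field equations $dF=dG=0$ read
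\begin{equation}
\Phi\in\cC,\qquad d\Phi=0. \label{phys}
\end{equation}
The theory is duality invariant when \cite{GZ,GR}
\begin{equation}
e^{i\theta}\cC=\cC,\qquad F\wedge F+G\wedge G=0, \label{GZ}
\end{equation}
and we assume this throughout. For the Maxwell theory $G=\hs F$, the electric
part of $\Phi$ is $\E+i\B$, and (\ref{phys}) is the same as (\ref{maj}). Other
examples are the Born--Infeld theory and, away from null fields, ModMax.

\section{Local chirality and duality transformations}

Take two real potentials and an angle $\chi(x)$. Write $\cA=A^1+iA^2$ and
$Z=d\cA=F^1+iF^2$, and define real two-forms $f$ and $h$ by
\begin{equation}
f+ih=e^{-i\chi}Z. \label{fh}
\end{equation}
The action we propose is $S=\int\cL$, with
\begin{equation}
\cL=L(f)\,\vol+\tfrac12\,f\wedge h. \label{S}
\end{equation}
It is defined whenever $f$ is admissible, and the potentials need exist only
locally. It is generally covariant. It is also invariant under the duality
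rotation
\begin{equation}
\cA\to e^{i\theta}\cA,\qquad\chi\to\chi+\theta, \label{dual}
\end{equation}
which leaves $f$ and $h$ unchanged. For constant $\chi$ the last term of
(\ref{S}) is a total derivative, and $S$ is the usual action in one duality
frame. The new feature is that this frame is varied at each point.

In the variables $a+ic=e^{-i\chi}\cA$ we have $f=da-d\chi\wedge c$ and
$h=dc+d\chi\wedge a$. Dropping $\frac12\,da\wedge dc$, we find
\begin{align}
S=\int\Big[&L(da-d\chi\wedge c)\,\vol\nonumber\\
&+\tfrac12\,d\chi\wedge(a\wedge da-c\wedge dc)\Big]. \label{poly}
\end{align}
For the Maxwell theory this is a polynomial of degree four.

\medskip\noindent\textbf{The equations of motion.}
Define
\begin{equation}
k=h-G(f),\quad \Phi=e^{i\chi}\big(f+iG(f)\big),\quad K=ie^{i\chi}k,
\label{defs}
\end{equation}
so that $Z=\Phi+K$. By (\ref{GZ}), $\Phi$ lies in $\cC$ for every field
configuration. For given $\chi$ this is the only decomposition
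$Z=\Phi+ie^{i\chi}k$ with $\Phi\in\cC$ and $k$ real. Indeed, in any such
decomposition $e^{-i\chi}\Phi$ is an element of $\cC$ with real part $f$.

At fixed $\chi$ we have
$f\wedge\delta h-h\wedge\delta f=\im(\bar Z\wedge\delta Z)$. Hence
\begin{equation}
\delta\cL=\delta f\wedge k+\tfrac12\im(\bar Z\wedge\delta Z), \label{varA}
\end{equation}
and the last term is exact. At fixed $\cA$ we have $\partial_\chi f=h$ and
$\partial_\chi h=-f$. Using (\ref{GZ}),
\begin{equation}
\partial_\chi\cL=-h\wedge G+\tfrac12(h\wedge h-f\wedge f)
=\tfrac12\,k\wedge k. \label{varchi}
\end{equation}
In particular, at $k=0$ the Lagrangian is the duality invariant combination
$L\,\vol+\frac12F\wedge G$ known from \cite{GZ}.

Write $\delta\cA=e^{i\chi}(p+iq)$, with real one-forms $p$ and $q$ of compact
support. Since
$\int\delta f\wedge k=\re\int\delta\cA\wedge d(e^{-i\chi}k)$, the complete
variation is
\begin{equation}
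\delta S=\int\big[\,p\wedge dk+q\wedge d\chi\wedge k
+\tfrac12\,\delta\chi\,k\wedge k\,\big]. \label{var}
\end{equation}
The equations of motion are therefore
\begin{equation}
dk=0,\qquad d\chi\wedge k=0,\qquad k\wedge k=0. \label{eom}
\end{equation}
The first two say that $dK=0$, which is equivalent to $d\Phi=0$ because
$dZ=0$. We have shown the following.

\emph{The solutions of (\ref{S}) are exactly the fields
$Z=\Phi+ie^{i\chi}k$, where $\Phi$ is any solution of the original theory
(\ref{phys}) and $(k,\chi)$ is any solution of (\ref{eom}).}

The two sectors are independent: as equations for $(k,\chi)$, (\ref{eom})
involve neither $\Phi$, nor $L$, nor the metric. They are solved by $k=0$ with
arbitrary $\chi$. No condition on $d\chi$ or on the topology has been used. In
the Maxwell case the spinor
\begin{equation}
\Psi=\Psi[\re\Phi]=e^{i\chi\Gamma_5}\Psi[f]
\end{equation}
obeys all of (\ref{maj}), including the Gauss laws, and (\ref{dual}) acts on
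it as the chiral rotation.

\medskip\noindent\textbf{The gauge symmetries.}
Besides $\delta\cA=d\lambda$, the action is invariant off shell under
\begin{align}
\delta\cA&=ie^{i\chi}\varphi\,d\chi,&\delta\chi&=0, \label{g1}\\
\delta\cA&=\iota_\epsilon K,&\delta\chi&=\iota_\epsilon d\chi, \label{g2}
\end{align}
where $\varphi$ is an arbitrary real function and $\epsilon$ an arbitrary
vector field. For (\ref{g1}) we have $p=0$ and $q=\varphi\,d\chi$, so
(\ref{var}) vanishes. For (\ref{g2}) we have $p=0$ and $q=\iota_\epsilon k$.
Contracting the vanishing five-form $d\chi\wedge k\wedge k$ with $\epsilon$
gives
\begin{equation}
\iota_\epsilon k\wedge d\chi\wedge k
=-\tfrac12(\iota_\epsilon d\chi)\,k\wedge k, \label{five}
\end{equation}
so (\ref{var}) vanishes again.

The transformation (\ref{g1}) leaves $\Phi$ fixed and sends $k$ to
$k+d\varphi\wedge d\chi$, also for finite $\varphi$. To integrate (\ref{g2})
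on shell, let $\tau_u$ be the flow of $\epsilon$. The fields
\begin{equation}
(\Phi,\ \tau_u^*k,\ \tau_u^*\chi) \label{flow}
\end{equation}
form a family of solutions, because (\ref{eom}) does not contain the metric.
Its tangent is (\ref{g2}), since the Lie derivative of the closed form $K$ is
$d\iota_\epsilon K$. Thus (\ref{g2}) acts as a diffeomorphism of the second
sector alone.

Consider first the standard setting of PST, in which the scalar is a time
function. Let spacetime be $\mathbb{R}\times\Sigma$, with $\chi$ the
coordinate on $\mathbb{R}$ and $\Sigma$ connected with vanishing first Betti
number. The second equation in (\ref{eom}) gives $k=d\chi\wedge\sigma$. The
first says that $\sigma$ is closed on each slice. Hence
$k=d\chi\wedge d\varphi$ for some function $\varphi$, and (\ref{g1}) removes
$k$ completely. In this setting every solution is gauge equivalent to one with
$Z=\Phi$.

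We can also treat arbitrary solutions, including those on which $d\chi$
vanishes or changes its causal type. Let $O$ be a continuous function of $Z$,
$\chi$ and finitely many of their derivatives at a point $x_0$. Call it a
\emph{local observable} if it is constant along every family (\ref{flow}) of
solutions near $x_0$. Choose coordinates centered at $x_0$ and take
$\tau_u(x)=e^{-u}x$ near that point. As $u\to\infty$, the form $\tau_u^*k$
tends to zero and $\tau_u^*\chi$ tends to the constant $\chi(x_0)$, together
with all derivatives. Therefore
\begin{equation}
O(\Phi,k,\chi)=O\big(\Phi,0,\chi(x_0)\big). \label{contr}
\end{equation}
Next consider the local solutions $(\Phi,0,\theta+x^1)$. The flow of
$\partial_1$ shifts $\theta$, so $O$ takes the same value on all of them. By
(\ref{contr}) this value is $O(\Phi,0,\theta)$, which is thus independent of
$\theta$. Conversely, functions of $\Phi$ and its derivatives are invariant
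under all the gauge symmetries. We conclude:

\emph{On every solution, the local observables of (\ref{S}) are exactly those
of the original theory, namely the functions of $\Phi$ and its derivatives.}

\medskip\noindent\textbf{The mass term.}
For the Maxwell theory, (\ref{fh}) gives
\begin{equation}
k=h-\hs f=\cos\chi\,W-\sin\chi\,\hs W,
\end{equation}
so $\Psi[k]=e^{i\chi\Gamma_5}\Psi[W]$. We also have
$k\wedge\hs k=h\wedge\hs h-f\wedge\hs f+2f\wedge h$ and
$f\wedge\hs f+h\wedge\hs h=F^I\wedge\hs F^I$. It follows that
$\cL=\frac14k\wedge\hs k-\frac14F^I\wedge\hs F^I$. With $\Psi_I=\Psi[F^I]$ and
$\Psi_W=\Psi[W]=\Psi_2+i\Gamma_5\Psi_1$, this is
\begin{equation}
\cL=\tfrac14\Big(\overline\Psi_I\Psi_I
-\overline\Psi_We^{2i\chi\Gamma_5}\Psi_W\Big)\vol. \label{mass}
\end{equation}
Under (\ref{dual}), $\Psi_W\to e^{-i\theta\Gamma_5}\Psi_W$. The last term is
thus the mass term of \cite{AH}, made chirally invariant by its phase. By
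(\ref{bil}), its maximum over $\chi$ is $|(\E_W+i\B_W)^2|$. The minimum of
(\ref{mass}) over $\chi$ is therefore $L_0\,\vol$, with $L_0$ given by
(\ref{L0}).

For a general theory we define in the same way
\begin{equation}
\cL_0(Z)=\min_\chi\cL(Z,\chi),\qquad S_0=\int\cL_0. \label{S0}
\end{equation}
Its domain is the open set of those $Z$ for which $f$ is admissible at every
angle. This set contains $\cC$, and in the Maxwell case it contains all $Z$.
The function $\cL_0$ is a duality invariant scalar density, but it need not be
smooth, so we examine its stationary points directly. A smooth field is called
stationary if, for every $\delta\cA$ of compact support, the derivative of
$S_0[\cA+u\,\delta\cA]$ at $u=0$ exists and vanishes.

Suppose that $Z$ solves (\ref{phys}). Then $k=0$ at every angle, and by
(\ref{varchi}) $\cL(Z,\chi)$ is independent of $\chi$. By (\ref{varA}),
\begin{equation}
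\cL(Z+u\,\delta Z,\chi)=\cL_0(Z)+\tfrac u2\im(\bar Z\wedge\delta Z)+O(u^2),
\end{equation}
uniformly in $\chi$. The minimum has the same expansion, so $Z$ is stationary.

Conversely, suppose that $Z$ is stationary. Let $\chi(x)$ be the smallest
minimizing angle in $[0,2\pi]$, which is a measurable function of $x$. The
difference $S[\cA+u\,\delta\cA,\chi]-S_0[\cA+u\,\delta\cA]$ is nonnegative and
vanishes at $u=0$. Hence the first term also has zero derivative there, and
(\ref{varA}) gives
\begin{equation}
0=\int\delta f\wedge k=\im\int d\,\delta\bar\cA\wedge K.
\end{equation}
So $dK=0$ and $d\Phi=0$ in the sense of distributions. Moreover $k\wedge k=0$,
by (\ref{varchi}). This proves:

\emph{Every solution of the original theory is a stationary point of $S_0$.
Every stationary point of $S_0$ is a sum $\Phi+K$, where $\Phi$ solves the
original equations weakly. Wherever the minimizing angle can be chosen smooth,
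$(k,\chi)$ solves (\ref{eom}).}

For the Maxwell theory the minimizing angle is unique modulo $\pi$, and
locally smooth, wherever $(\E_W+i\B_W)^2\neq0$. There it is characterized by
$k$ being electric, and $K$ is a smooth function of $Z$. Since $k\wedge k=0$
now holds identically, (\ref{five}) shows that
$\delta\cA=\iota_\epsilon K(Z)$ is a gauge symmetry of (\ref{L0}) on this
region. The contraction used in (\ref{contr}) keeps $k$ electric near $x_0$.
Hence every local observable again equals its value on $\Phi$. We extend this
to nonlinear theories in Sec.~IV.

The failure of (\ref{L0}) to be twice differentiable at $Z=0$ cannot be
avoided. The only quadratic forms in $Z$ that are invariant under Lorentz and
duality rotations are combinations of $F^I\wedge\hs F^I$ and $F^I\wedge F^I$.
An invariant Lagrangian that depends on $Z$ alone and is twice differentiable
there would thus linearize either to two Maxwell fields or to a total
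derivative.

\medskip\noindent\textbf{The dilaton and the axion.}
These fields are usually described by a matrix $\cV\in SL(2,R)$ modulo local
rotations. If we keep the rotation angle, it plays the role of $\chi$. Replace
(\ref{fh}) by $(f,h)^T=\cV\,(F^1,F^2)^T$, and add to (\ref{S}) the usual sigma
model action for $\cV^T\cV$. The result is invariant under $A\to\Lambda A$,
$\cV\to\cV\Lambda^{-1}$ for constant $\Lambda\in SL(2,R)$.

Put $\Phi=\cV^{-1}(f,G)^T$ and $K=\cV^{-1}(0,k)^T$. Since $\det\cV=1$,
Eq.~(\ref{varA}) still holds, and the potentials give $dK=d\Phi=0$. If
$\delta\cV\,\cV^{-1}$ has rows $(x,y)$ and $(z,-x)$, then
\begin{align}
\delta\cL={}&\tfrac12\,y\,k\wedge k-x\,f\wedge G\nonumber\\
&+\tfrac14(y+z)(f\wedge f-G\wedge G).
\end{align}
The rotation $x=0$, $z=-y$ leaves $\cV^T\cV$ fixed and gives $k\wedge k=0$.
The other terms pair the symmetric part of $\delta\cV\,\cV^{-1}$ with a tensor
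built from the doublet $(f,G)$. They are therefore unchanged by a local
rotation of $\cV$ at fixed $\Phi$, and we may evaluate them when $\cV$ has
rows $(e^{-\phi/2},0)$ and $e^{\phi/2}(C,1)$. In that case $y=0$ and, up to a
total derivative,
\begin{equation}
\cL=L(e^{-\phi/2}F^1)\,\vol+\tfrac12\,C\,F^1\wedge F^1.
\end{equation}
This is the standard Lagrangian \cite{GR2}, so $\Phi$, $\phi$ and $C$ obey the
standard equations.

Finally, write $\cV_{11}+i\cV_{12}=\rho\,e^{i\chi}$. Then
$K^1+iK^2=ie^{i\chi}\rho k$, and a rotation has $y=\rho^2\delta\chi$. At fixed
$\cV^T\cV$, Eq.~(\ref{var}) thus holds with $k$ replaced by $\rho k$, and the
gauge symmetries and their consequences are the same as before.

\section{The Poincar\'e generators and the Hamiltonian}

We return to the action (\ref{S}). In flat spacetime the Poincar\'e group acts
on $\cA$ and $\chi$ by Lie derivatives, so its algebra closes off shell. As in
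any generally covariant theory, the generators are the moments of the
energy-momentum tensor obtained by varying the metric.

The metric appears only in $L(f)\,\vol$. Hence this tensor is $T_{\mu\nu}[f]$,
the tensor of the original theory evaluated on $f$. It is duality invariant,
by the following argument of \cite{GZ}. Varying (\ref{GZ}) with respect to the
metric at fixed $F$ gives $G\wedge\delta_gG=0$. Under the rotation
$\delta F=-G\,\delta\theta$, Eq.~(\ref{G}) shows that $\delta_g(L\,\vol)$
changes by $\delta\theta\,G\wedge\delta_gG$, which vanishes. Therefore
\begin{equation}
T_{\mu\nu}=T_{\mu\nu}[\re\Phi]
\end{equation}
for every configuration. The second sector carries no energy-momentum and does
not gravitate. For the Maxwell theory in flat spacetime,
\begin{gather}
P^0=\tfrac12\int d^3x\,\Psi^\dagger\Psi,\qquad
\mathbf{P}=\int d^3x\,\E\times\B,\nonumber\\
M^{\mu\nu}=\int d^3x\,(x^\mu T^{0\nu}-x^\nu T^{0\mu}),
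\end{gather}
where $\E$ and $\B$ are the components of the physical spinor $\Psi$.

The boundary terms in (\ref{varA}) and (\ref{var}) give the Noether current of
(\ref{dual}),
\begin{equation}
j=\tfrac12\re(\cA\wedge\bar Z)-\re(\cA\wedge\bar K).
\end{equation}
On shell $dj=\frac12(\Phi\wedge\bar\Phi-k\wedge k)=0$. For $k=0$ it is the
helicity current $\frac12A^I\wedge F^I$ \cite{Ca,DT}, so the manifest symmetry
has the usual duality charge.

To obtain the Hamiltonian we assume that, in every frame, the admissible $\E$
at fixed $\B$ form a convex set on which $L$ has a positive definite Hessian
in $\E$. This holds for the Maxwell and Born--Infeld theories. Choose
coordinates with spacelike slices $\Sigma$, and treat $\B$, $\D$ and
$\ell=\sqrt{-g}\,L$ as densities. We regard $\cH=\D\cdot\E-\ell$ as a function
of $\B-i\D$, the spatial part of $F+iG$. It does not depend on the phase of
its argument. Indeed, $d\cH=\E\cdot d\D+\mathbf{H}\cdot d\B$, so a rotation
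changes it at the rate $\mathbf{H}\cdot\D-\E\cdot\B$, which is zero by
(\ref{GZ}).

Now insert $\ell=\max_{\D}[\D\cdot\E_f-\cH(\B_f-i\D)]$ in (\ref{S}). Set
$\D=\mathbf{b}-\B_h$ and $\bm\beta=ie^{i\chi}\mathbf{b}$, and write
$Z=(\bE,\bB)$. The Lagrangian density becomes
\begin{equation}
\max_{\mathbf{b}}\Big[\tfrac12\im(\bar\bB\cdot\bE)
-\im(\bar{\bm\beta}\cdot\bE)-\cH(\bB-\bm\beta)\Big], \label{first}
\end{equation}
with a unique maximum at $\mathbf{b}=\B_k$. At $\mathbf{b}=0$ the bracket is
the Lagrangian of the SS action $S_{\rm SS}$, in its nonlinear form
\cite{SS,DGHT}.

Treat $\mathbf{b}$ as an independent variable. Then $\chi$ and $\mathbf{b}$
enter only through $\bm\beta$, which ranges over the complex vectors with
$\bar{\bm\beta}\times\bm\beta=0$. Since $\bE=\nabla\cA_0-\partial_t\bm\cA$,
the multiplier $\cA_0$ imposes $\nabla\cdot\bm\beta=0$. If the second Betti
number of $\Sigma$ vanishes, we can write $\bm\beta=\nabla\times\bm\alpha$ and
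put $\bm\cA=\bm\cA'+\bm\alpha$. The terms that mix $\bm\cA'$ and $\bm\alpha$
cancel after integration by parts, and
\begin{equation}
S=S_{\rm SS}[\cA']
+\tfrac12\int d^4x\,\im(\bar{\bm\beta}\cdot\partial_t\bm\alpha),
\quad\bar{\bm\beta}\times\bm\beta=0. \label{split}
\end{equation}

So the two sectors separate off shell. The first has the Poisson brackets and
the Hamiltonian of the original theory, and the second has zero Hamiltonian.
The generator of the spatial diffeomorphism
$\delta\bm\alpha=\bm\beta\times\bm\xi$ is
$\frac12\int\bm\xi\cdot\im(\bar{\bm\beta}\times\bm\beta)$, so the constraints
in (\ref{split}) are first class. Where $\bm\beta\neq0$ two of them are
independent. They remove the four phase space dimensions per point carried by
the transverse part of $\bm\alpha$. This leaves the two polarizations of the
photon, in agreement with Sec.~III.

Equation (\ref{first}) also completes the discussion of $S_0$ for convex
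nonlinear theories. Suppose that, at some point, $k$ is electric for an angle
$\chi_0$, and use a frame in which $\B_k=0$. At $\chi_0$ the maximum in
(\ref{first}) is attained at $\mathbf{b}=0$. The value of the bracket at
$\mathbf{b}=0$ is independent of $\chi$, so
$\cL(Z,\chi)\geq\cL(Z,\chi_0)$ for all $\chi$. Equality requires $\B_k=0$ at
$\chi$ as well. Then $\Phi$ has the same spatial part at both angles, and this
determines $\Phi$. Hence $K$ is the same and $\chi=\chi_0$ modulo $\pi$.

This minimum is nondegenerate. The invariance of $\cC$ gives $G'(f)G=-f$, so
that $\partial_\chi k=-G'(f)k$. By (\ref{varchi}) and (\ref{G}),
\begin{equation}
\partial_\chi^2\cL=-k\wedge G'(f)k=L''(f)(k,k)\,\vol,
\end{equation}
which is positive for electric $k$. By the implicit function theorem, the set
of $Z$ with electric $k$ is open and $K$ is a smooth function on it. At $x_0$
the contraction replaces $Z$ by $\Phi+e^{-2u}K$, which stays in the domain of
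$\cL_0$ by convexity. The gauge symmetry and the statement on local
observables therefore hold on this set, as in the Maxwell case. On it, $\cL_0$
is the SS Lagrangian in a frame selected by the field itself.

\section{Conclusions}

We have made the chiral phase of the fermion-like formulation dynamical. This
gives the action (\ref{S}), in which general covariance and duality are both
manifest for every duality invariant Lagrangian $L(F)$, also in the presence
of a dilaton and an axion. Compared with \cite{AH}, it yields all the Maxwell
equations and realizes the Poincar\'e algebra off shell. Compared with the
covariant actions of \cite{PST,Mk,AEM,Sen}, it avoids at once the singular
denominator, the two extra vector fields and the propagating second sector.
Its only auxiliary field can be eliminated, which gives (\ref{L0}) and
(\ref{S0}).

Our results are classical and have two limitations. First, we proved that the
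second sector is entirely pure gauge when $\chi$ is a time function whose
slices have vanishing first Betti number. In general it decouples and has no
local observables, but it can have global invariants, such as the helicity of
$k$ for constant $\chi$. Similar global modes occur in the PST action with a
spacelike gradient \cite{Ba}. Second, the gauge transformations (\ref{g1}) and
(\ref{g2}) degenerate where $d\chi$ and $k$ vanish, and (\ref{L0}) is not
differentiable where $W$ is null and nonzero. At the latter points our
statement on observables applies to (\ref{S}) only. For quantization the
polynomial form (\ref{poly}), expanded about a time function $\chi$, seems the
natural starting point. The quantum theory, and the extension to
supersymmetric theories and chiral forms, remain to be studied.

\end{document}
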